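\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{The optimal dilatation for quasiconformal embeddings of Y-pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buser, Makover, Muetzel and Silhol embedded a Y-piece with a boundary geodesic of length $\epsilon\le\frac12$ into a degenerate one, with prescribed boundary values and dilatation at most $1+2\epsilon^2$. We show that the best bound independent of the other two boundary lengths is exactly $\cosh(\epsilon/2)$. This holds for $\epsilon\le1$, and for all $\epsilon>0$ if the image of the third boundary geodesic is left free. We also find the order of the least dilatation for each individual Y-piece, which answers a question of these authors.
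\end{abstract}

\section{Introduction}

A hyperbolic surface with a short closed geodesic can be compared with its degenerate limit by means of mappings that are built on the pieces of a decomposition and then pasted together. Bishop \cite{bi} constructed quasiconformal mappings of this kind between pieces with bounded boundary lengths. Buser, Makover, Muetzel and Silhol \cite{bmms} used embeddings instead and obtained the dilatation bound $1+2\epsilon^2$, where $\epsilon\le\frac12$ is the length of the geodesic being pinched and the other lengths are arbitrary. Their bound has been applied to Jacobians \cite{bmms2}, to almost isometries between Teichm\"uller spaces \cite{jlp} and to spaces of hyperbolic surfaces \cite{wa}. We know of no improvement of it.

The pieces in question are the \emph{Y-pieces}, or pairs of pants: hyperbolic three-holed spheres in which each hole is a boundary geodesic or a cusp (see \cite{bu}, Chapter 3).

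Here we determine the best possible uniform bound. It is $\cosh(\epsilon/2)=1+\frac18\epsilon^2+O(\epsilon^4)$ (\textbf{Theorem~\ref{thm:main}}). At the end of \cite{bmms} a lower bound $1+c\epsilon^2$ is predicted on heuristic grounds when the other two boundary geodesics are long, and it is left open whether such a bound holds in general. We prove it whenever the sum of these two lengths is bounded away from $0$, and show that it fails otherwise (\textbf{Theorem~\ref{thm:order}}).

Several ideas are borrowed. Cutting along a spiralling geodesic and pasting maps that are isometric on it comes from Thurston's stretch maps \cite{th}. The resulting twists are cancelled by the Borsuk--Ulam argument for the Hobby--Rice theorem \cite{hr,pi}. In Section~\ref{sec:order} we use the hypergeometric description of Y-pieces due to Hadasz and Jask\'olski \cite{hj} and F{\i}rat \cite{fi}, and a classical theorem on non-overlapping domains.

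\section{Notation and results}

We keep the notation of \cite{bmms}. The Y-piece $Y_{l_1,l_2,l_3}$ has boundary geodesics $\gamma_i$ of lengths $l_i$, where $l_i=0$ stands for a cusp. The three common perpendiculars, or \emph{seams}, cut it into two hexagons, which are exchanged by a reflection $\iota$. In the \emph{standard parametrization}, $\gamma_i:\R/\Z\to Y$ has constant speed and the boundary orientation, and starts on the seam between $\gamma_{i-1}$ and $\gamma_i$. Equidistant curves of $\gamma_i$ and horocycles are parametrized in the same way. On all these curves $\iota$ acts by $\theta\mapsto-\theta$.

Cutting off the $i$-th end along an embedded equidistant curve or horocycle of length $d_i$, for each $i$, leaves the restricted Y-piece $Y^{d_1,d_2,d_3}_{l_1,l_2,l_3}$. We put
\[
Y^{d}_{l_1,l_2}=Y^{l_1,l_2,d}_{l_1,l_2,0},\qquad \epsilon^*=\tfrac2\pi\epsilon .
\]
A mapping is \emph{coherent} on the $i$-th boundary curve if it sends it to the $i$-th boundary curve of the target and preserves the standard parameter. For a cusp this only means that the cusp is preserved. A mapping that is coherent on all three curves is \emph{boundary coherent}. The dilatation of $\phi$ is denoted by $q_\phi$.

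\begin{thm}\label{thm:main}
Let $l_1,l_2\ge0$.
\begin{itemize}
\item[(i)] For $0<\epsilon\le1$ there is a boundary coherent quasiconformal homeomorphism
\[
\phi:Y_{l_1,l_2,\epsilon}\to Y^{\epsilon^*}_{l_1,l_2}\qquad\text{with}\qquad q_\phi\le\cosh(\epsilon/2).
\]
\item[(ii)] For every $\epsilon>0$ there is a quasiconformal embedding $\phi:Y_{l_1,l_2,\epsilon}\to Y_{l_1,l_2,0}$, coherent on $\gamma_1$ and $\gamma_2$, with $q_\phi\le\cosh(\epsilon/2)$.
\item[(iii)] Both bounds are sharp. Given $\epsilon>0$, $l_2\ge0$ and $K<\cosh(\epsilon/2)$, for all sufficiently large $l_1$ no $K$-quasiconformal embedding $Y_{l_1,l_2,\epsilon}\to Y_{l_1,l_2,0}$ is coherent on $\gamma_1$.
\end{itemize}
\end{thm}

When two geodesics are pinched, the product $(1+2\epsilon_2^2)(1+2\epsilon_3^2)$ of \cite{bmms}, Corollary 2.2, can be replaced by a maximum.

\begin{cor}\label{cor:two}
For $l_1\ge0$ and $0<\epsilon_2,\epsilon_3\le1$ there is a boundary coherent quasiconformal homeomorphism $\phi:Y_{l_1,\epsilon_2,\epsilon_3}\to Y^{l_1,\epsilon_2^*,\epsilon_3^*}_{l_1,0,0}$ with $q_\phi\le\max_j\cosh(\epsilon_j/2)$. No smaller bound holds for all $l_1$.
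\end{cor}

Let $q(l_1,l_2,\epsilon)$ be the infimum of $q_\phi$ over all boundary coherent quasiconformal homeomorphisms $Y_{l_1,l_2,\epsilon}\to Y^{\epsilon^*}_{l_1,l_2}$.

\begin{thm}\label{thm:order}
There are absolute constants $c,C>0$ such that for all $l_1,l_2\ge0$ and $0<\epsilon\le1$
\[
c\,\epsilon^2\min\{1,l_1+l_2+\epsilon\}\le q(l_1,l_2,\epsilon)-1\le C\,\epsilon^2\min\{1,l_1+l_2+\epsilon\}.
\]
Moreover, $q(0,0,\epsilon)-1\sim\frac{\zeta(3)}{8\pi^4}\,\epsilon^3$ as $\epsilon\to0$.
\end{thm}

Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:main}, except for a numerical lemma that is treated in Section~\ref{sec:est}. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}. Section~\ref{sec:conc} contains a further corollary and a discussion of the range of $\epsilon$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We shall cut a Y-piece into two crowns, each of which depends on only one boundary length. We begin by solving the problem for a crown.

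\paragraph{Crowns.}
For $t\ge0$ put $C_t=\cosh(t/2)$. For $t=0$ all formulas are to be read as limits. We give the strip $0<y<2\pi/t$ in the plane of $z=x+iy$ the hyperbolic metric $t|dz|/(2\sin(ty/2))$. The function
\[
v=i\,\frac{\sinh(t(z+1)/4)}{\sinh(t(z-1)/4)}
\]
maps it isometrically onto the half plane $\re v>0$. Let $\delta_t(r)$, $r\in\R$, be the point where $v=e^r$. Then $\delta_t$ is the unit speed geodesic from $-1$ to $1$. It lies below the line $y=\pi/t$, and its height is at most $1$.

The \emph{crown} $M_t$ is the part of the cylinder $\C/2\Z$ on or above $\delta_t$. Its end at $z=1$ is the \emph{spike}. For $y\le\pi/t$ the crown carries the hyperbolic metric, and the horizontal circle at height $y$ has length
\begin{equation}\label{eq:len}
t/\sin(ty/2).
\end{equation}
The circle $y=\pi/t$ is a closed geodesic of length $t$. Above it lies a half-infinite cylinder, of which we use only the conformal structure. The crown $M_0$ has a cusp, and its horocycle $y=\pi/\epsilon$ has length $\epsilon^*$.

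On $x=0$ we have $|v|=1$, and on $x=1$ we have
\begin{equation}\label{eq:side}
v=\sinh(t/2)\cot(ty/4)+iC_t .
\end{equation}
So in the coordinate $v$ the spike is the end of the strip $0\le\im v\le2C_t$. By symmetry, a horocyclic arc across the spike joins $\delta_t(r)$ to $\delta_t(-r)$.

\begin{prop}\label{prop:crown}
For $0\le t'\le t$ there is a quasiconformal homeomorphism $f:M_t\to M_{t'}$ with $q_f\le C_t/C_{t'}$ and $f(\delta_t(r))=\delta_{t'}(r)$ for all $r$. If $t\le1$, it can be chosen such that $f(z)=z$ for $y\ge\pi$.
\end{prop}

For the proof we put all crowns on the same strip. Map the half $0\le x\le1$ of $M_t$ conformally onto the half strip $\{\re\eta\ge0,\ -\frac\pi2\le\im\eta\le0\}$, so that $\delta_t(0),1,i\infty$ go to $-\frac{i\pi}2,\infty,0$. By reflection, $M_t$ is identified with
\[
\Sigma=\{\eta\neq0 : |\im\eta|\le\pi/2\}\quad\text{modulo}\quad\eta\mapsto-\eta .
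\]
We write
\[
s=\re\eta,\qquad \nu=\frac t{2\pi},\qquad \kappa=\frac14+\nu^2,\qquad Z=-ie^{i\pi z/2},
\]
and use $\kappa$ as the time parameter. The function $Z$ is odd and univalent in $\eta$ near $0$.

We claim that the Schwarzian derivative of $v$ is
\begin{equation}\label{eq:schw}
\{v,\eta\}=2\kappa/\sinh^2\eta .
\end{equation}
Indeed, $v$ maps each side of the half strip into a line or a circle. Hence $\{v,\eta\}$ extends by reflection to an even $i\pi$-periodic function, holomorphic outside $i\pi\Z$. Since $v$ is a M\"obius function of $Z^{2i\nu}$, the principal part at $0$ is $2\kappa/\eta^2$. By \eqref{eq:side} and reflection, for large $s$
\begin{equation}\label{eq:asym}
v=\tfrac2\pi C_t\,\eta+(\text{a function of }e^{-2\eta}\text{ that is holomorphic at }0).
\end{equation}
So the Schwarzian tends to $0$ as $s\to\pm\infty$, and Liouville's theorem gives \eqref{eq:schw}.

Now regard $v=v(s)$ as a function on the edge $\eta=s-\frac{i\pi}2$, which corresponds to $\delta_t$. A prime denotes $d/ds$. By \eqref{eq:schw} and \eqref{eq:asym}, the function $\psi=(2C_t/(\pi v'))^{1/2}$ solves $\psi''=\kappa\psi/\cosh^2s$ and tends to $1$ as $s\to+\infty$. With $u=1/(1+e^{2s})$ the equation reads $(u(1-u)\psi_u)_u=\kappa\psi$. Therefore
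\begin{equation}\label{eq:psi}
\psi(s)=\sum_{n\ge0}c_nu^n,\qquad c_n=\frac1{n!^2}\prod_{k=0}^{n-1}\bigl(\kappa+k(k+1)\bigr).
\end{equation}
The symmetry $v(-s)=1/v(s)$ gives $v(s)=\psi(-s)/\psi(s)$. Put
\[
h=-\psi'/\psi,\qquad a=\partial_\kappa\log\psi,\qquad
\Lambda=\partial_\kappa\log C_t=\frac{\pi^2\tanh(t/2)}t=\sum_{k\ge0}\frac1{\kappa+k(k+1)} .
\]
By \eqref{eq:psi} we have $h>0$. Moreover, $a$ is a weighted mean of the numbers $\partial_\kappa\log c_n$, which are the partial sums of the series for $\Lambda$. Hence $0<a<\Lambda$.

The vector field that we shall use is the odd function
\[
g(s)=\frac{\partial_\kappa v}{v'}=\frac{a(-s)-a(s)}{h(s)+h(-s)} .
\]
From $v'=2C_t/(\pi\psi^2)$ we get $g'=\partial_\kappa\log v'-gv''/v'=\Lambda-2a-2gh$, that is,
\begin{equation}\label{eq:key}
g'(s)=\Lambda-2\,\frac{h(-s)\,a(s)+h(s)\,a(-s)}{h(s)+h(-s)} .
\end{equation}
The fraction is a convex combination of two numbers in $(0,\Lambda)$. Thus $|g'|<\Lambda$, and this is the source of the sharp constant.

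Near the puncture we need a second field, which is odd and holomorphic:
\[
H(\eta)=\partial_\kappa Z/\partial_\eta Z .
\]
Put $p=\tanh(\eta/2)$ and $p_1=1/(4\sqrt{27})$. The following lemma is proved in Section~\ref{sec:est}.

\begin{lem}\label{lem:est}
Let $0\le t\le1$. For $|p|\le\frac14$ we have
\[
\text{(i)}\quad 0\le g'(s)\le\Lambda-\tfrac12,\qquad\qquad\text{(ii)}\quad|H(\eta)-g(s)|\le3|\sinh\eta| .
\]
Furthermore, (iii) the part $y\ge\pi$ of $M_t$ is contained in $\{|p|<p_1\}$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:crown}]
If $t>1$, let $\chi=0$. If $t\le1$, let
\[
\chi=\tfrac18\bigl((4|p|)^{-4/3}-1\bigr)\qquad\text{for }p_1\le|p|\le\tfrac14,
\]
extended continuously by $1$ for $|p|\le p_1$ and by $0$ for $|p|\ge\frac14$. For all $\kappa$ between the values belonging to $t'$ and $t$, define
\[
X=(1-\chi)\,g(s)+\chi\,H(\eta).
\]
This field is odd, Lipschitz, and tangent to the edges of $\Sigma$. We claim that $2|\bar\partial X|\le\Lambda$ almost everywhere. Where $\chi=0$ we have $2\bar\partial X=g'$, and where $\chi=1$ we have $\bar\partial X=0$. In between, $d\log p/d\eta=1/\sinh\eta$ gives $|\nabla\chi|=\frac43(\chi+\frac18)/|\sinh\eta|$. So by Lemma~\ref{lem:est}
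\[
2|\bar\partial X|\le(1-\chi)|g'|+|\nabla\chi|\,|H-g|\le(1-\chi)(\Lambda-\tfrac12)+4\chi+\tfrac12=\Lambda-\chi(\Lambda-\tfrac92).
\]
At times when the boundary length is at most $1$ we have $\Lambda\ge\pi^2\tanh\frac12>\frac92$. The claim follows.

Let $f$ be the flow of $d\eta/d\kappa=-X$ from the time belonging to $t$ to the time belonging to $t'$. It descends to a homeomorphism $M_t\to M_{t'}$. Under the flow of a smooth field $X$, the logarithm of the ratio of the lengths of two tangent vectors at a point changes at rate at most $2|\bar\partial X|$. The resulting bound for the dilatation passes to Lipschitz fields by mollification. Hence $\log q_f\le\int\Lambda\,d\kappa=\log(C_t/C_{t'})$.

On the edges $v$ is constant along trajectories, by the definition of $g$. Thus $f(\delta_t(r))=\delta_{t'}(r)$. Where $\chi=1$, the function $Z$ is constant along trajectories. By Lemma~\ref{lem:est}(iii) this proves the last assertion.
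\end{proof}

\paragraph{From crowns to Y-pieces.}
Fix $l_1\ge0$ and paste $M_{t_2}$ to $M_{t_3}$ by the rule
\begin{equation}\label{eq:paste}
\delta_{t_3}(r)=\delta_{t_2}(l_1/2-r).
\end{equation}
A horocyclic arc that starts at $\delta_{t_3}(r)$ and crosses both spikes returns at $\delta_{t_3}(r+l_1)$. So the two spikes form a cusp if $l_1=0$. If $l_1>0$, they form an end whose metric completion adds a closed geodesic $\gamma_1$ of length $l_1$, onto which $\delta_{t_3}$ spirals (see \cite{th2}, Section 3.4). The completed surface is therefore $Y_{l_1,t_2,t_3}$ with half-infinite cylinders attached along those of $\gamma_2,\gamma_3$ that are not cusps. We denote it by $\widehat Y_{l_1,t_2,t_3}$. The reflection $\iota$ extends to it.

\begin{prop}\label{prop:pants}
Let $t_j\ge t_j'\ge0$ for $j=2,3$, and let $K=\max_jC_{t_j}/C_{t'_j}$. There is a $K$-quasiconformal homeomorphism $\widehat Y_{l_1,t_2,t_3}\to\widehat Y_{l_1,t'_2,t'_3}$, coherent on $\gamma_1$, with the following property. If $0<t_j\le1$ or $0<t_j=t_j'$, it maps $\gamma_j$ onto the circle $y=\pi/t_j$ of $M_{t'_j}$ and preserves the standard parameter.
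\end{prop}

\begin{proof}
Join $t_j$ to $t'_j$ by the path $t_j(\sigma)$, $\sigma\in[0,1]$, along which $\log C_{t_j(\sigma)}$ is affine. Let $\widehat Y_\sigma$ be the corresponding surface. For $\sigma\le\sigma'$ apply Proposition~\ref{prop:crown} to both crowns, using the identity if $t_j=t'_j$. The two maps respect \eqref{eq:paste}. They combine to a $K^{\sigma'-\sigma}$-quasiconformal homeomorphism of the interiors, which extends continuously to the boundary. We call it $\Phi^+_{\sigma,\sigma'}:\widehat Y_\sigma\to\widehat Y_{\sigma'}$.

To describe its boundary values we define three numbers $T_j(\sigma)\in\R/\Z$. As $r\to+\infty$, the point $\delta_{t_3(\sigma)}(r)$ is asymptotic to $\gamma_1(T_1(\sigma)\pm r/l_1)$, with a sign that does not depend on $\sigma$. If $l_1=0$ we put $T_1=0$. For $j=2,3$, the point $x+iy$ of the $j$-th crown has standard parameter $T_j(\sigma)-x/2$ on its horizontal circle. The holonomy of the pasted surface depends continuously on $\sigma$, also where $t_j(\sigma)=0$. So do the seams, which are the common perpendiculars of its axes or end at its parabolic fixed points. Hence the $T_j$ are continuous, and we lift them to a continuous map $T:[0,1]\to\R^3$.

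On each of the curves named in the proposition, $\Phi^+_{\sigma,\sigma'}$ adds $T_j(\sigma')-T_j(\sigma)$ to the standard parameter. For $j=2,3$ this is because it preserves $z$ on the circle $y=\pi/t_j$. For $j=1$ it follows by continuity from the fact that it preserves $r$ on the spiralling geodesic. The map $\Phi^-_{\sigma,\sigma'}=\iota\circ\Phi^+_{\sigma,\sigma'}\circ\iota$ has the same dilatation and subtracts the same amounts.

For $\xi=(\xi_1,\dots,\xi_4)$ on the unit sphere $S^3$ put $\sigma_0=0$, $\sigma_k=\xi_1^2+\dots+\xi_k^2$, and
\[
W(\xi)=\sum_{k=1}^4\sgn(\xi_k)\bigl(T(\sigma_k)-T(\sigma_{k-1})\bigr)\in\R^3 .
\]
The map $W$ is continuous and odd, so it has a zero $\xi$ by the Borsuk--Ulam theorem. Compose the maps $\Phi^{\sgn\xi_k}_{\sigma_{k-1},\sigma_k}$, omitting those with $\xi_k=0$. The three shifts cancel, and the dilatation is at most $\prod_kK^{\sigma_k-\sigma_{k-1}}=K$.
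\end{proof}

Taking $t_2=t_2'=l_2$, $t_3=\epsilon$, $t_3'=0$ and restricting to $Y_{l_1,l_2,\epsilon}$, we obtain parts (i) and (ii) of Theorem~\ref{thm:main}. Taking $t_j=\epsilon_j$ and $t_j'=0$, we obtain the mapping of Corollary~\ref{cor:two}.

\paragraph{Sharpness.}
Place a hexagon of $Y_{l_1,l_2,t}$ in the half plane $\re v>0$, with its side on $\gamma_1$ running along the real axis from $\gamma_1(0)=1$ to $e^{l_1/2}$. The seam from $\gamma_1$ to $\gamma_3$ has length $d$, where (\cite{bu}, Theorem 2.4.1)
\[
\cosh d=\frac{\cosh(l_2/2)+\cosh(l_1/2)\cosh(t/2)}{\sinh(l_1/2)\sinh(t/2)}\longrightarrow\coth(t/2)\qquad(l_1\to\infty).
\]
Thus the hexagon converges to the hyperbolic half of $M_t$, and the seam from $\gamma_3$ to $\gamma_2$ converges to the line $\im v=C_t$. The same holds for $t=0$, where this seam joins $v=i$ to a point that tends to infinity.

Fix a large number $V$ and reflect the hexagon in this seam. For $l_1\to\infty$ we find in $Y_{l_1,l_2,t}$ a copy of the rectangle
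\[
R_t=\{V/2\le\re v\le3V,\ 0\le\im v\le2C_t\},
\]
up to a change of coordinates with dilatation $1+o(1)$. Both horizontal sides lie on $\gamma_1$, and their two points with $\re v=e^r$ are $\gamma_1(\pm r/l_1)$.

Let $\phi$ be a $K$-quasiconformal embedding that is coherent on $\gamma_1$, and absorb the factor $1+o(1)$ into $K$. Then $\phi$ maps the horizontal sides of $R_\epsilon$ to those of $R_0$ and preserves $\re v$ on them. The vertical segments of $R_\epsilon$ with $V\le\re v\le V+V^{1/2}$ form a family of modulus $V^{1/2}/(2C_\epsilon)$. Test the image family with the Euclidean metric on $R_0\cap\{|\re v-V|\le2V^{3/4}\}$, which has area $8V^{3/4}$. We find an image curve whose length in this metric is $O(V^{1/8})$. For large $V$ it cannot leave this part of $R_0$, so it is a crosscut of $R_0$. In the same way we find a segment with $2V-V^{1/2}\le\re v\le2V$ whose image is a crosscut of $R_0$ within $2V^{3/4}$ of $\re v=2V$.

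The rectangle between the two segments is mapped onto the disc bounded by the image of its boundary, that is, onto the part of $R_0$ between the two crosscuts. Comparing the moduli of the curve families that join the horizontal sides, we get
\[
\frac{V-4V^{3/4}}2\le K\,\frac V{2C_\epsilon}.
\]
As $V$ can be taken arbitrarily large, this proves (iii). The argument does not require the second boundary lengths of source and target to agree, and it applies equally with the roles of $\gamma_2$ and $\gamma_3$ exchanged. So it also gives the sharpness in Corollary~\ref{cor:two}. \qed

\section{Estimates}\label{sec:est}

We prove Lemma~\ref{lem:est}. For $t\le1$ we have $\nu^2<0.026$, $\kappa<0.28$ and $\Lambda\le\pi^2/2<4.94$. Put $P=p^2$, so that $|P|\le\frac1{16}$.

\begin{proof}[Proof of (i)]
We have $|s|\le2\operatorname{artanh}\frac14=\log\frac53$. So at both $s$ and $-s$ the variable $u$ lies in $[\frac9{34},\frac{25}{34}]$. In \eqref{eq:psi} we have $c_1=\kappa$, $c_2\ge\kappa/2$, and $c_n\le\kappa$ for $n\ge1$. Hence
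\[
1+0.29\,\kappa\le\psi\le1+\tfrac{25}9\kappa<2 .
\]
Since $c_0=1$ and $1/\kappa\le\partial_\kappa\log c_n<\Lambda$ for $n\ge1$, it follows that
\[
\frac14<\frac{0.29}{1+0.29\kappa}\le\frac1\kappa\Bigl(1-\frac1\psi\Bigr)\le a\le\Lambda\Bigl(1-\frac1\psi\Bigr)\le\frac\Lambda2 .
\]
Now (i) follows from \eqref{eq:key}.
\end{proof}

For (ii) and (iii) we compute $Z$. We assume $\nu>0$; the case $\nu=0$ follows by continuity. The linear equation $\Psi_{\eta\eta}+\kappa\Psi/\sinh^2\eta=0$ associated with \eqref{eq:schw} becomes $((1-p^2)\Psi_p)_p+\kappa(1-p^2)p^{-2}\Psi=0$. It has the solutions
\[
\Psi_\pm=p^{1/2\pm i\nu}F_\pm,\qquad F_\pm=\sum_{n\ge0}\frac{(\frac12)_n}{n!}\,\frac{(\frac12\pm i\nu)_n}{(1\pm i\nu)_n}\,P^n .
\]
The functions $Z^{2i\nu}$ and $\Psi_+/\Psi_-$ have the same Schwarzian, and both are $\eta^{2i\nu}$ times a function that is holomorphic and nonzero at $0$. So they are proportional. As the Wronskian of $\Psi_\pm$ is constant, we obtain
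\begin{equation}\label{eq:Z}
\log Z=\log p+\beta+E,\qquad E=\frac1{2i\nu}\log\frac{F_+}{F_-},\qquad\partial_\eta\log Z=\frac1{2pF_+F_-},
\end{equation}
where $\beta$ depends only on $\kappa$.

To find $\beta$, let $p\to1$ through real values. Then $Z\to1$ and $E=\nu^{-1}\arg F_+$. The $n$-th coefficient of $F_+$ has modulus of order $1/n$ and argument $\sum_{k=1}^{2n}(-1)^{k-1}\arctan(2\nu/k)\in[0,\frac\pi2)$. Hence $\arg F_+$ tends to the limit of these arguments, and
\[
\beta=\frac1\nu\sum_{k\ge1}(-1)^k\arctan\frac{2\nu}k=-\log4+\sum_{j\ge1}(-1)^{j-1}\frac{2^{2j+1}-2}{2j+1}\,\zeta(2j+1)\,\nu^{2j}.
\]
The series for $b=\partial_\kappa\beta=2\zeta(3)-12\zeta(5)\nu^2+\cdots$ alternates and has decreasing terms. Therefore
\begin{equation}\label{eq:b}
2.08\le b\le2.41,\qquad\beta\ge-\log4 .
\end{equation}

To estimate $E$ we allow complex $\nu$ with $|\nu|\le\frac34$. Then $|k+\frac12\pm i\nu|\le|k+1\pm i\nu|$ for all $k\ge0$, so that $|F_\pm-1|\le(1-|P|)^{-1/2}-1$. This gives
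\begin{equation}\label{eq:F}
|F_+F_--1|\le\tfrac1{15},\qquad|\log F_\pm|<0.034 .
\end{equation}
Now $E$ is a holomorphic function of $\nu^2$ in the disc $|\nu^2|\le\frac9{16}$. The maximum principle and Cauchy's inequality give, for $0\le\nu^2<0.026$,
\begin{equation}\label{eq:E}
|E|<0.046,\qquad|\partial_\kappa E|<\frac{0.046}{\frac9{16}-0.026}<0.09 .
\end{equation}

\begin{proof}[Proof of (ii) and (iii)]
By \eqref{eq:Z} we have $H=2pF_+F_-(b+\partial_\kappa E)$. So \eqref{eq:b}--\eqref{eq:E} yield
\[
|H-2pb|\le\bigl(\tfrac{2.41}{15}+\tfrac{16}{15}\cdot0.09\bigr)|2p|\le0.26\,|2p| .
\]
From $\eta=2\operatorname{artanh}p$ we get $|\eta-2p|\le|2p|/45$. By (i), $0\le g(s)/s\le4.44$. Hence $|b-g(s)/s|\le2.41$, and $|b\eta-g(s)|\le2.41|\eta|$. Adding up, and using $2p=(1-P)\sinh\eta$, we find
\[
|H-g|\le\bigl(0.26+2.41\cdot\tfrac{47}{45}\bigr)|2p|\le2.78\cdot\tfrac{17}{16}\,|\sinh\eta|\le3|\sinh\eta| .
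\]
This is (ii). On the circle $|p|=p_1$ we have $|Z|\ge\frac14p_1e^{-0.046}>0.011$. On the set $y\ge\pi$ we have $|Z|\le e^{-\pi^2/2}<0.008$. Since this set is a connected neighbourhood of the puncture, (iii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

In this section $c$ and $C$ denote positive absolute constants, not always the same.

\paragraph{Coordinates.}
Put $\lambda_j=l_j/2\pi$ and attach half-infinite cylinders along all boundary geodesics of $Y_{l_1,l_2,l_3}$. The result is conformally $\C\setminus\{0,1\}$. We call its coordinate $w$, and let the three ends be $0,1,\infty$. At the $j$-th end let $L_j\in\C/2\pi i\Z$ be the cylinder coordinate, real on a seam, in which the hyperbolic metric is $\lambda_j|dL_j|/\sin(-\lambda_j\re L_j)$. The attached cylinder is $\re L_j<-\pi/(2\lambda_j)$. If $\lambda_j=0$, the horocycle of length $\epsilon^*$ is $\re L_j=-\pi^2/\epsilon$.

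With continuous branches of the arguments, vanishing at $0$, define
\[
\vartheta(y)=\arg\Gamma(\tfrac12+iy),\qquad
\Theta(\lambda_1,\lambda_2,\lambda_3)=2\arg\Gamma(1+i\lambda_1)-\sum_{\pm,\pm}\vartheta\Bigl(\frac{\lambda_1\pm\lambda_2\pm\lambda_3}2\Bigr).
\]
Let $G_\pm={}_2F_1(a_\pm,b_\pm;1\pm i\lambda_1;w)$, where $a_\pm=\frac12+\frac i2(\pm\lambda_1+\lambda_2+\lambda_3)$ and $b_\pm=a_\pm-i\lambda_3$. Then
\begin{equation}\label{eq:L}
L_1=\log w-\frac{\Theta(\lambda_1,\lambda_2,\lambda_3)}{\lambda_1}+\frac1{i\lambda_1}\log\frac{G_+}{G_-}.
\end{equation}
The formulas for $L_2$ and $L_3$ arise by replacing $w$ with $1-w$ or $1/w$ and exchanging $\lambda_1$ with $\lambda_2$ or $\lambda_3$, respectively. Vanishing $\lambda_j$ are covered by taking limits.

Up to the choice of a branch, \eqref{eq:L} is in \cite{hj,fi}. We recall the argument and fix the branch. The function $e^{i\lambda_1L_1}$ develops the hyperbolic metric into the lower half plane. Its Schwarzian is rational, with double poles at the three ends, and is that of the hypergeometric equation with exponent differences $i\lambda_j$. Hence \eqref{eq:L} holds with some real constant $\widetilde\Theta$ in place of $\Theta$. By Gauss's connection formula, the holonomy around $w=1$ has the fixed point
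\[
e^{-i\widetilde\Theta}\,\frac{\Gamma(1+i\lambda_1)\Gamma(a_-)\Gamma(b_-)}{\Gamma(1-i\lambda_1)\Gamma(a_+)\Gamma(b_+)} .
\]
This point is real, so $\widetilde\Theta-\Theta\in\pi\Z$. By continuity the difference is constant. If $\lambda_2=\lambda_3=0$, then $L_1\to0$ as $w\uparrow1$, so $\widetilde\Theta=2\lim\arg G_+$. All Taylor coefficients of $G_+$ then have argument $O(\lambda_1)$, uniformly. So $\widetilde\Theta$ and $\Theta$ are both $O(\lambda_1)$, and the constant is $0$.

From now on $\lambda_3=\epsilon/2\pi$. We write $L_j^\epsilon$ and $L_j^0$ for the coordinates of $Y_{l_1,l_2,\epsilon}$ and $Y_{l_1,l_2,0}$. Source and target are the sphere minus the \emph{holes} $\re L_j^\epsilon<-\pi/(2\lambda_j)$ and $\re L_j^0<-\pi/(2\lambda_j)$, respectively. A hole reduces to a point if $\lambda_j=0$. A boundary coherent map extends to a quasiconformal map $\Phi$ of the sphere that is conformal in the holes, where it is given by $L_j^0\circ\Phi=L_j^\epsilon$.

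\paragraph{The lower bound.}
Let $\alpha_1\ge\alpha_2\ge0$ with $\alpha_1>0$, and let $w_1=0$, $w_2=1$. We use the following theorem of Kolbina \cite{ko} (see also \cite{st}, \S23). If $D_j\ni w_j$ are disjoint simply connected domains in $\C$ with conformal radii $R(D_j)$ at $w_j$, then
\begin{equation}\label{eq:kol}
\sum_j\alpha_j^2\log R(D_j)\le\mathcal R:=\sum_j\alpha_j^2\log(4\alpha_j^2)-\sum_\pm(\alpha_1\pm\alpha_2)^2\log(\alpha_1\pm\alpha_2).
\end{equation}
Equality holds for the circle domains of the quadratic differential
\[
Q=-\frac{\alpha_1^2(1-w)+\alpha_2^2w}{w^2(1-w)^2}\,dw^2 ,
\]
which cover $\C$ up to a null set. On these domains $Q=-\alpha_j^2(d\log\omega_j)^2$, where $\omega_j$ is the Riemann map to the unit disc. If $\alpha_2=0$, the second domain is replaced by the point $1$, and \eqref{eq:kol} is Koebe's theorem.

\begin{lem}\label{lem:test}
Let $\Phi$ be a $K$-quasiconformal homeomorphism of $\C$ that fixes $0$ and $1$ and is conformal on disjoint simply connected domains $\Delta_j\ni w_j$. Put $\mathcal M=\mathcal R-\sum_j\alpha_j^2\log R(\Delta_j)$. Then
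\[
\sum_j\alpha_j^2\log|\Phi'(w_j)|\le(K-1)\,\mathcal M .
\]
\end{lem}

\begin{proof}
Let $D_j$ be the circle domains of $Q$, and let $m_j$ be the area of $D_j\setminus(\Delta_1\cup\Delta_2)$ in the metric $|d\log\omega_j|$. Remove discs of radius $r\to0$ about the $w_j$. What is left of $\C$ has $Q$-area $2\pi\sum\alpha_j^2\log(R(D_j)/r)+o(1)$. In the Riemann coordinate $\tau$ of $\Delta_j$, the function $|\tau^2Q(\tau)|$ is subharmonic with value $\alpha_j^2$ at $0$. So what is left of $\Delta_j$ has $Q$-area at least $2\pi\alpha_j^2\log(R(\Delta_j)/r)+o(1)$. Subtracting, we get $\sum\alpha_j^2m_j\le2\pi\mathcal M$.

Suppose that a fraction $\mu(\rho)$ of the circle $\log|\omega_j|=\rho$ lies outside $\Delta_1\cup\Delta_2$. By the length--area inequality, the image of the ring $\rho_0<\log|\omega_j|<0$ has modulus at least
\[
\frac1{2\pi}\int_{\rho_0}^0\frac{d\rho}{1+(K-1)\mu(\rho)}\ge\frac1{2\pi}\Bigl(|\rho_0|-\frac{K-1}{2\pi}m_j\Bigr).
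\]
Letting $\rho_0\to-\infty$ gives
\[
\log R(\Phi(D_j))\ge\log R(D_j)+\log|\Phi'(w_j)|-\frac{K-1}{2\pi}m_j .
\]
Multiply by $\alpha_j^2$, add, and apply \eqref{eq:kol} to the domains $\Phi(D_j)$.
\end{proof}

Let $\Phi$ come from a boundary coherent map with dilatation $K$. By symmetry we may assume $l_1\ge l_2$. If $l_1>0$, we apply the lemma to the first two holes with $\alpha_j=\lambda_j$. Let $\mathcal M_\epsilon$ and $\mathcal M_0$ be the values of $\mathcal M$ for the source and the target. The lemma says that
\begin{equation}\label{eq:N}
N:=\mathcal M_\epsilon-\mathcal M_0\le(K-1)(\mathcal M_0+N).
\end{equation}
By \eqref{eq:L}, the first hole has $\log R=(\Theta-\frac\pi2)/\lambda_1$, and similarly for the second. With $y_\pm=(\lambda_1\pm\lambda_2)/2$ we obtain
\begin{align*}
\mathcal M_0&=\sum_{j=1,2}2\lambda_j\bigl[\lambda_j\log\lambda_j-\lambda_j+\tfrac\pi4-\arg\Gamma(1+i\lambda_j)\bigr]+\sum_\pm4y_\pm\bigl[\vartheta(y_\pm)-y_\pm\log y_\pm+y_\pm\bigr],\\
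N&=\sum_\pm2y_\pm\bigl[\vartheta(y_\pm+\tfrac{\lambda_3}2)+\vartheta(y_\pm-\tfrac{\lambda_3}2)-2\vartheta(y_\pm)\bigr].
\end{align*}
The brackets in $\mathcal M_0$ are bounded, and by Stirling's formula they are $O(1/\lambda_j)$ and $O(1/y_\pm)$. Hence $\mathcal M_0\le C\min\{1,\lambda_1\}$. By the product formula for $\Gamma$, the bracket in $N$ at $y>0$ equals
\[
-\sum_{n\ge0}\arg\Bigl(1+\frac{\lambda_3^2}{4(n+\frac12+iy)^2}\Bigr)\ge c\lambda_3^2\sum_{n\ge0}\frac{(n+\frac12)\,y}{((n+\frac12)^2+y^2)^2}\ge c\lambda_3^2\min\{y,1/y\}.
\]
Hence $N\ge c\lambda_3^2\min\{1,\lambda_1\}^2$, and \eqref{eq:N} gives
\begin{equation}\label{eq:low1}
K-1\ge c\,\epsilon^2\min\{1,l_1\}.
\end{equation}

Next we move the third hole to $0$ by $w\mapsto1/w$ and apply the lemma with $(\alpha_1,\alpha_2)=(1,0)$. Write $\Theta_3(\lambda)=\Theta(\lambda,\lambda_2,\lambda_1)$, an odd analytic function of $\lambda$. For $l_1,l_2\le1$ we have
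\[
\mathcal M=\frac\pi{2\lambda_3}+O(1),\qquad\log|\Phi'(0)|=\Theta_3'(0)-\frac{\Theta_3(\lambda_3)}{\lambda_3}.
\]
If $l_1=l_2=0$, the product formula gives
\begin{equation}\label{eq:cubic}
\Theta_3'(0)-\frac{\Theta_3(\lambda)}\lambda=\frac2\lambda\sum_{n\ge1}(-1)^{n-1}\Bigl(\frac\lambda n-\arctan\frac\lambda n\Bigr)=\frac{\zeta(3)}2\lambda^2+O(\lambda^4).
\end{equation}
The series alternates with decreasing terms, so it is positive for all $\lambda>0$. The left side of \eqref{eq:cubic}, divided by $\lambda^2$, is continuous in $(\lambda,\lambda_1,\lambda_2)$. By compactness it is at least $c$ when $\lambda\le1/2\pi$ and $l_1,l_2$ are below a small absolute constant. For such $l_1,l_2$ we get $K-1\ge c\epsilon^3$. Together with \eqref{eq:low1} this proves the lower bound of the theorem. For $l_1=l_2=0$ we get, more precisely,
\begin{equation}\label{eq:low2}
K-1\ge(1+o(1))\,\zeta(3)\lambda_3^3/\pi\qquad(\epsilon\to0).
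\end{equation}

\paragraph{The upper bound.}
By Theorem~\ref{thm:main} we may assume that $l_1,l_2,\epsilon$ are below a small absolute constant. By \eqref{eq:L}, each $e^{L_j}$ is analytic in the parameters and even in $\lambda_3$, and it is univalent on a fixed small disc about the $j$-th puncture. So $B_j=L_j^0-L_j^\epsilon$ is holomorphic and $O(\epsilon^2)$ on this disc. Choose an absolute constant $A$ so large that the sets $\re L_j^\epsilon\le-A$ lie well inside these discs.

For each $j$ with $\lambda_j>0$ consider the ring $-\pi/(2\lambda_j)\le\re L_j^\epsilon\le-A$. Let $\chi_j$ be the affine function of $\re L_j^\epsilon$ that is $0$ on the boundary of the hole and $1$ at $-A$. Define $\phi$ on this ring by
\[
L_j^0\circ\phi=L_j^\epsilon+\chi_jB_j,
\]
and put $\phi(w)=w$ on the rest of the Y-piece. The definitions agree where $\chi_j=1$, and $\phi$ is boundary coherent. In the cylinder coordinates $\phi$ is $O(\epsilon^2)$-close to the identity in $C^1$, so it is a homeomorphism onto the target. Its dilatation on the $j$-th ring is
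\[
1+(1+O(\epsilon^2))\,|\nabla\chi_j|\,|B_j|\le1+C\epsilon^2\lambda_j .
\]
This proves the upper bound.

If $l_1=l_2=0$, we take $A=\log(1/\epsilon)$ instead. Then $|\nabla\chi_3|\sim2\lambda_3/\pi$, and by \eqref{eq:cubic} $|B_3|\sim\zeta(3)\lambda_3^2/2$ uniformly on the ring. This matches \eqref{eq:low2}, and $\zeta(3)\lambda_3^3/\pi=\zeta(3)\epsilon^3/(8\pi^4)$. \qed

\section{Concluding remarks}\label{sec:conc}

The target need not be degenerate. Proposition~\ref{prop:pants} with $t_3'=\bar\epsilon$, formula \eqref{eq:len}, and the sharpness argument with $R_{\bar\epsilon}$ in place of $R_0$ give the following counterpart of \cite{bmms}, Corollary 5.3.

\begin{cor}
Let $l_1,l_2\ge0$ and $0<\bar\epsilon\le\epsilon\le1$, and put $d=\bar\epsilon/\sin(\pi\bar\epsilon/2\epsilon)$. There is a boundary coherent quasiconformal homeomorphism $\phi:Y_{l_1,l_2,\epsilon}\to Y^{l_1,l_2,d}_{l_1,l_2,\bar\epsilon}$ with
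\[
q_\phi\le\frac{\cosh(\epsilon/2)}{\cosh(\bar\epsilon/2)} .
\]
No smaller bound holds for all $l_1$.
\end{cor}

The mapping of \cite{bmms}, Theorem 5.1, is in addition an isometry on the reduced collars of $\gamma_1$ and $\gamma_2$ and has controlled length distortion. We do not claim these properties for ours.

Finally, the surface $Y^{\epsilon^*}_{l_1,l_2}$ is defined for all $\epsilon<\pi$, but Theorem~\ref{thm:main}(i) does not extend to this whole range. As $l_1\to\infty$ and $\epsilon\to\pi$, the horocycle $y=\pi/\epsilon$ of the target approaches the top point $z=i$ of $\delta_0$, which is a limit of points of $\gamma_1$. So the extremal distance between the horocycle and $\gamma_1$ tends to $0$. In the source, the collar of $\gamma_3$ keeps the extremal distance between $\gamma_3$ and $\gamma_1$ bounded below. Hence $\sup_{l_1,l_2}q(l_1,l_2,\epsilon)\to\infty$ as $\epsilon\to\pi$. The restriction $\epsilon\le1$ enters the proof of Theorem~\ref{thm:main} only through the cut-off in Proposition~\ref{prop:crown}. We have not determined the largest $\epsilon_0\in[1,\pi)$ up to which part (i) remains true.

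\end{document}
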